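\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\diam}{diam}

\title[Three midpoints]{Three midpoints: a short proof that\\ strictly convex domains are visible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nikolov and Sarkar proved that a bounded strictly convex domain is visible for every proper geodesic distance that induces the Euclidean topology and has convex balls, in particular for the Kobayashi distance. We prove this directly from the definitions: we cut a geodesic into three arcs and apply the triangle inequality to the midpoints of the three chords. The proof exhibits the compact set that the geodesics must meet.
\end{abstract}

\maketitle

\section{Introduction}

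Let $D\subset\mathbb R^n$ be a bounded domain with a distance $d$. A \emph{geodesic} is an isometric embedding of a compact interval into $(D,d)$. The space is \emph{geodesic} if any two points are joined by a geodesic, and \emph{proper} if its closed balls are compact. A geodesic space $(D,d)$ is \emph{visible} if, for any distinct $p,q\in\partial D$, there are neighborhoods $U$ of $p$ and $V$ of $q$ and a compact set $K\subset D$ that meets every geodesic from $U\cap D$ to $V\cap D$. The domain is \emph{strictly convex} if it is convex and $\partial D$ contains no nontrivial segment. Convexity, segments and midpoints are always Euclidean.

\begin{theorem}[Nikolov--Sarkar {\cite[Theorem 1]{NS}}]\label{main}
Let $D\subset\mathbb R^n$ be a bounded strictly convex domain. Assume that $(D,d)$ is a proper geodesic metric space, that $d$ induces the Euclidean topology, and that the $d$-balls are convex. Then $(D,d)$ is visible.
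\end{theorem}

It does not matter whether open or closed balls are meant, since convexity of either family implies convexity of the other.

\subsection*{Previous work}
For the Hilbert distance, the theorem is equivalent to the strictly convex case of a result of Karlsson and Noskov \cite[Theorem 5.2]{KN}. For the Kobayashi distance $k_D$, visibility of $\mathbb C$-strictly convex domains was known under boundary regularity: see Zimmer \cite{Z} for $C^{1,\alpha}$ boundaries, and Bracci, Nikolov and Thomas \cite{BNT} for Dini-smooth ones. Theorem~\ref{main} needs no regularity.

The recent preprint \cite{C} removes the regularity assumption for $k_D$ on all bounded locally $\mathbb C$-strictly convexifiable domains, as conjectured in \cite{NS}. That result is specific to $k_D$, so it does not contain Theorem~\ref{main}, and we do not reprove it. We have seen only its statement, and our comparison of proofs is with \cite{NS}.

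The proof in \cite{NS} combines three arguments, each by contradiction along sequences tending to the boundary:
\begin{enumerate}
\item the characterization of visibility by Gromov products \cite[Proposition 2.5]{BNT}, transferred from $k_D$ to general distances;
\item the construction of auxiliary points on geodesics, at distances prescribed by diverging Gromov products, and the analysis of their limit;
\item a proposition of Huczek and Wi\'snicki \cite[Proposition 4.3]{HW}, which then produces a segment in $\partial D$.
\end{enumerate}

\subsection*{What is new}
We replace these three arguments by one chain of inequalities, \eqref{key} below. The proof quotes no result on visibility or on the boundary behavior of $d$, and it uses no Gromov products and no sequences. We keep one observation from the proof of \cite[Proposition 4.3]{HW} (see also \cite{AR}): a convex ball that is centered at $z$ and contains $w$ also contains $(z+w)/2$. The new step is to apply it to three consecutive chords of a single geodesic.

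The proof gives an explicit compact set, which depends on the endpoints only through a lower bound for their Euclidean distance. For $k_D$ this yields an explicit bound for the depth that geodesics reach (Corollary~\ref{depth}).

Section~\ref{proof} is the entire proof of Theorem~\ref{main}. The remaining sections concern its applications. They recover both corollaries of \cite{NS}, including the local one, without quoting a localization theorem for visibility.

\section{Proof of Theorem \ref{main}}\label{proof}

Fix $0<\varepsilon<\diam D$, where $\diam$ is the Euclidean diameter, and consider the compact set
\[
M=\Bigl\{\frac{z+w}2:\ z,w\in\overline D,\ |z-w|\ge\varepsilon\Bigr\}.
\]
By strict convexity, $M\subset D$. (If $(z+w)/2\in\partial D$, a supporting hyperplane at that point contains $[z,w]$, so $[z,w]\subset\partial D$.) Hence $M$ has finite $d$-diameter $T$, and by properness
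\[
K=\{z\in D:\ d(z,M)\le T\}
\]
is compact. We claim that \emph{every geodesic whose endpoints $x,y$ satisfy $|x-y|\ge3\varepsilon$ meets $K$.}

Let $u$ and $v$ be the first points of the geodesic at Euclidean distance $\varepsilon$ and $2\varepsilon$ from $x$. Then $x,u,v,y$ occur in this order, and the chords $[x,u]$, $[u,v]$, $[v,y]$ have Euclidean length at least $\varepsilon$. Their respective midpoints $a,b,c$ therefore lie in $M$. Since balls are convex,
\[
d(x,a)\le d(x,u),\qquad d(u,b)\le d(u,v),\qquad d(y,c)\le d(y,v).
\]
Hence
\begin{equation}\label{key}
\begin{aligned}
d(u,b)\le d(u,v)&=d(x,y)-d(x,u)-d(y,v)\\
&\le d(x,y)-d(x,a)-d(y,c)\le d(a,c)\le T.
\end{aligned}
\end{equation}
So $u\in K$, as claimed. Given distinct $p,q\in\partial D$, take $\varepsilon=|p-q|/5$ and let $U,V$ be the Euclidean balls of radius $\varepsilon$ about $p,q$. \qed

\section{The Hilbert and Kobayashi distances}

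The Hilbert distance of a bounded convex domain satisfies the metric hypotheses of Theorem~\ref{main}; see \cite[Section 2]{HW}. So it is visible if $D$ is strictly convex. The converse is as in \cite[Corollary 2]{NS}: if $[p,q]\subset\partial D$ with $p\ne q$, and $o\in D$, then the segments $(1-t)[p,q]+to$ are geodesics that leave every compact subset of $D$ as $t\downarrow0$.

Now let $D\subset\mathbb C^N$ be a bounded domain. Write $\delta(z)$ for the Euclidean distance from $z$ to $\partial D$, and
\[
\kappa_D(z;X)=\inf\{|\alpha|:\ \varphi:\mathbb D\to D\text{ holomorphic},\ \varphi(0)=z,\ \alpha\varphi'(0)=X\}
\]
for the Kobayashi--Royden metric. On the unit disc, $k_{\mathbb D}(0,\zeta)=\tanh^{-1}|\zeta|$. We use the following standard facts; see \cite{A,JP,R} and \cite[Section 2]{BNT}.

\begin{itemize}
\item[(K1)] The distance $k_D$ induces the Euclidean topology and does not increase under holomorphic maps. It is the infimum of the $\kappa_D$-lengths of piecewise $C^1$ curves, so it is geodesic whenever it is proper (Hopf--Rinow). Comparison with Euclidean balls gives $k_D(z,w)\ge|z-w|/\diam D$ and $\kappa_D(z;X)\le|X|/\delta(z)$.
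\item[(K2)] If $D$ is convex, then $k_D$ is proper, its balls are convex, and $k_D(z,w)\ge\frac12\log\bigl(\delta(w)/\delta(z)\bigr)$.
\end{itemize}

\begin{corollary}\label{depth}
Let $D\subset\mathbb C^N$ be a bounded strictly convex domain. Then $(D,k_D)$ is visible. Moreover, let $R=\diam D$ and $r=\max_D\delta$. For $0<\varepsilon<R$, let $\omega=\min_M\delta>0$, with $M$ as in Section~\ref{proof}. Then every geodesic whose endpoints are at Euclidean distance at least $3\varepsilon$ contains a point $u$ with
\[
\delta(u)\ge\omega\Bigl(\frac{\omega}{er}\Bigr)^{4R/r}.
\]
\end{corollary}

\begin{proof}
Theorem~\ref{main} applies by (K1) and (K2). Choose $o\in D$ with $\delta(o)=r$. For $m\in M$ and $0\le t\le1$, concavity of $\delta$ gives $\delta((1-t)m+to)\ge\max(\omega,tr)$. Thus
\[
k_D(m,o)\le\int_0^1\frac{R\,dt}{\max(\omega,tr)}=\frac Rr\log\frac{er}{\omega}.
\]
By (K2) and \eqref{key},
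\[
\frac12\log\frac{\omega}{\delta(u)}\le k_D(u,b)\le T\le\frac{2R}r\log\frac{er}{\omega}.\qedhere
\]
\end{proof}

\section{The local version}

A domain $D\subset\mathbb C^N$ is \emph{strictly convexifiable} at $p\in\partial D$ if there are a neighborhood $U$ of $p$ and a biholomorphism $\Phi:U\to\Phi(U)$ such that $\Phi(D\cap U)$ is strictly convex.

\begin{corollary}[{\cite[Corollary 3]{NS}}]\label{local}
If a bounded domain $D\subset\mathbb C^N$ is strictly convexifiable at every boundary point, then $(D,k_D)$ is proper, geodesic and visible.
\end{corollary}

We first record the three-chord argument in a form that does not mention convexity. For a distance $d$ on a bounded domain $D$ and a point $o\in D$, consider this condition: for every $\varepsilon>0$ there is $C\ge0$ such that
\begin{equation}\label{W}
d(z,o)\le d(z,w)+C\qquad\text{for all }z,w\in D\text{ with }|z-w|\ge\varepsilon.\tag{W}
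\end{equation}
It does not depend on the choice of $o$, and is a variant of the weak Gromov property of \cite{NOT}. In the setting of Theorem~\ref{main} it holds with $C=\max_M d(\cdot,o)$, because $d(z,(z+w)/2)\le d(z,w)$.

\begin{lemma}\label{three}
A proper geodesic distance on a bounded domain that induces the Euclidean topology and satisfies \eqref{W} is visible.
\end{lemma}

\begin{proof}
Given a geodesic from $x$ to $y$ with $|x-y|\ge3\varepsilon$, choose $u,v$ as in Section~\ref{proof}. Adding \eqref{W} for the pairs $(x,u)$, $(u,v)$, $(y,v)$ gives
\[
d(x,o)+d(u,o)+d(y,o)\le d(x,y)+3C\le d(x,o)+d(y,o)+3C.
\]
So the geodesic meets the compact ball $\{d(\cdot,o)\le3C\}$.
\end{proof}

It remains to localize \eqref{W}. We do so by integrating Royden's localization inequality \cite{R}, an idea used in \cite{S,NOT}. Below, $B(p,\rho)$ denotes an open Euclidean ball.

\begin{proof}[Proof of Corollary \ref{local}]
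Fix $o\in D$ and $\varepsilon>0$. Let $p\in\partial D$, with $U,\Phi$ as in the definition. Replace $U$ by the preimage of a ball centered at $\Phi(p)$ and relatively compact in $\Phi(U)$. Then $\Phi$ maps $\Omega=D\cap U$ biholomorphically onto a bounded strictly convex domain, and is a homeomorphism of their compact closures. By (K2) and the uniform continuity of $\Phi^{-1}$, the distance $k_\Omega$ is proper and satisfies \eqref{W}.

Fix $o_p\in\Omega$. Choose $0<\rho\le\varepsilon/4$ with $B(p,3\rho)\subset U\setminus\{o\}$, and put
\[
E=D\setminus B(p,3\rho),\qquad f(z)=\inf_{w\in E}k_D(z,w).
\]
We claim that there is a constant $A$ such that
\begin{equation}\label{loc}
k_\Omega(z,o_p)\le f(z)+A\qquad\text{for all }z\in D\cap B(p,\rho).
\end{equation}

By (K1), there is $\theta>0$ such that $f(\xi)\ge2\theta$ for all $\xi\in D$ with $|\xi-p|\le2\rho$. For such $\xi$, a holomorphic map $\varphi:\mathbb D\to D$ with $\varphi(0)=\xi$ sends $\{|\zeta|<\tanh f(\xi)\}$ into $D\setminus E\subset\Omega$. Rescaling $\varphi$ gives Royden's inequality
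\[
\kappa_\Omega(\xi;X)\le\coth(f(\xi))\,\kappa_D(\xi;X).
\]
Given $z\in D\cap B(p,\rho)$, take a piecewise $C^1$ curve $\gamma:[0,1]\to D$ from $z$ to $E$ whose $\kappa_D$-length is at most $f(z)+\theta$. Let $\lambda(t)$ be the $\kappa_D$-length of $\gamma|_{[0,t]}$, and let $z'=\gamma(t_0)$ be the first point with $|z'-p|=2\rho$. The part of $\gamma$ after $z'$ has length at least $2\theta$, so $\lambda(t_0)\le f(z)-\theta$. Also $f(\gamma(t))\ge f(z)-\lambda(t)$ by the triangle inequality. Therefore
\[
k_\Omega(z,z')\le\int_0^{t_0}\coth\bigl(f(z)-\lambda(t)\bigr)\lambda'(t)\,dt
\le\int_\theta^{f(z)}\coth s\,ds\le f(z)-\log(2\sinh\theta).
\]
Since $|z-z'|\ge\rho$, condition \eqref{W} for $k_\Omega$ now gives \eqref{loc}.

As $o\in E$ and $k_\Omega$ is proper, \eqref{loc} shows that $k_D(z,o)\ge f(z)\to\infty$ when $z\to p$. This holds for every $p\in\partial D$, so $k_D$ is proper, and hence geodesic.

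Finally, let $z\in D\cap B(p,\rho)$ and $w\in D$ with $|z-w|\ge\varepsilon$. Then $w\in E$, so by \eqref{loc}
\[
k_D(z,o)\le k_\Omega(z,o_p)+k_D(o_p,o)\le k_D(z,w)+A+k_D(o_p,o).
\]
Finitely many of the balls $B(p,\rho)$ cover $\partial D$. The rest of $D$ is compact, and $k_D(\cdot,o)$ is bounded there. Thus $k_D$ satisfies \eqref{W}, and Lemma~\ref{three} applies.
\end{proof}

\end{document}
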